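\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Superintegrability of the generalized Zernike Hamiltonians\\[4pt] from a single factorization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Blasco, Gutierrez-Sagredo and Herranz on the superintegrability of
$$
\cH_N=p_1^2+p_2^2+F(q_1p_1+q_2p_2),\qquad F(x)=\sum_{n=1}^N\gamma_nx^n .
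$$
If $\cC$ is the angular momentum, then $\cH_N-F(\ii\cC)$ is divisible by $p_1-\ii p_2$. Replacing this factor by $p_2$ gives a polynomial constant of the motion. A geometric series shows that its imaginary part is the explicit higher-order integral of the theorem, and functional independence holds for every value of the coefficients. As a byproduct, the same factorization proves the superintegrability of the quantum Hamiltonian for all $N$.
\end{abstract}

\noindent MSC: 37J35, 70H06, 81R12

\smallskip
\noindent Keywords: Superintegrable systems; Zernike system; Higher-order integrals; Factorization

\tableofcontents

\section{Introduction}

The differential operator introduced by Zernike in optics~\cite{Zernike} defines a superintegrable system, both in classical and in quantum mechanics~\cite{PWY,PSWY}, which is closely related to the Higgs oscillator~\cite{Fordy,ANY}. Its classical Hamiltonian is the member $N=2$ of the family
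\begin{equation}\label{ham}
\cH_N=\bp^2+F(\bq\cdot\bp),\qquad F(x)=\sum_{n=1}^N\gamma_nx^n ,
\end{equation}
where $\bq=(q_1,q_2)$, $\bp=(p_1,p_2)$, $\{q_k,p_l\}=\delta_{kl}$, and the $\gamma_n$ are real or complex constants. Blasco, Gutierrez-Sagredo and Herranz~\cite{BGH} proved that every $\cH_N$ is superintegrable, and they gave all the coefficients of the additional integral $\cI_N$. The symmetry algebra, the quantization and the separation of variables for this family have since been studied in~\cite{review,quantum,KL}.

The simplest earlier proof of superintegrability that we know is due to Gonera, Gonera and Kosi\'nski~\cite{GGK}. They observed that the direction of $\bp$ is conserved, and combined it with the energy and the angular momentum so as to cancel the denominator $\bp^2$. Their argument covers analytic $F$, but it does not derive the general formula for $\cI_N$.

Our aim is to shorten that argument and, at the same time, to obtain the complete statement of~\cite{BGH}. We keep the conservation of the direction of $\bp$, and we cancel the \emph{linear} denominator $p_1-\ii p_2$ instead of $\bp^2$. The existence of a polynomial integral then reduces to the fact that $x-y$ divides $F(x)-F(y)$.

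The paper is organized as follows. Section~\ref{s2} states the theorem and describes its known proofs. The new proof, which uses no result from the literature, is in Section~\ref{s3}. Section~\ref{s4} contains an example and two byproducts, one of them being the quantum version of the theorem. Some closing remarks are made in Section~\ref{s5}.

\section{The generalized Zernike system revisited}\label{s2}

Throughout the paper we write
$$
\cD=q_1p_1+q_2p_2,\qquad \cC=q_1p_2-q_2p_1 .
$$
For a given $n\ge1$, let
$$
u_m=\binom nm q_1^mq_2^{n-m},\qquad v_m=\binom nm q_1^{n-m}q_2^m .
$$
With these abbreviations, the polynomials $Q^{(n-j,j)}$ of~\cite{BGH} are
\begin{equation}\label{Q}
(-1)^{\lfloor j/2\rfloor}Q^{(n-j,j)}=
\begin{cases}
\sum_{k=0}^{j/2}(-1)^k\bigl[u_{2k}+(-1)^{\frac n2+1}v_{2k}\bigr] & n\text{ even},\ j\text{ even},\\[5pt]
\sum_{k=0}^{(j-1)/2}(-1)^k\bigl[u_{2k+1}+(-1)^{\frac n2}v_{2k+1}\bigr] & n\text{ even},\ j\text{ odd},\\[5pt]
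\sum_{k=0}^{j/2}(-1)^ku_{2k}+(-1)^{\frac{n+1}2}\sum_{k=0}^{j/2-1}(-1)^kv_{2k+1} & n\text{ odd},\ j\text{ even},\\[5pt]
\sum_{k=0}^{(j-1)/2}(-1)^k\bigl[u_{2k+1}+(-1)^{\frac{n+1}2}v_{2k}\bigr] & n\text{ odd},\ j\text{ odd}.
\end{cases}
\end{equation}
Set $\varphi(n)=n-2$ for even $n$ and $\varphi(n)=n-1$ for odd $n$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 2]{BGH}}]\label{main}
For every $N$ and all $\gamma_1,\dots,\gamma_N\in\mathbb C$, the Hamiltonian \eqref{ham} Poisson-commutes with $\cC$ and with
\begin{equation}\label{I}
\cI_N=p_2^2+\sum_{n=1}^N\gamma_n\sum_{j=0}^{\varphi(n)}p_2^{n-j}p_1^j\,Q^{(n-j,j)} .
\end{equation}
The functions $\cH_N$, $\cI_N$ and $\cC$ are functionally independent, so that $\cH_N$ is superintegrable.
\end{theorem}

Since $Q^{(N,0)}$ contains the monomial $q_2^N$, the integral $\cI_N$ has order exactly $N$ in the momenta whenever $N\ge2$ and $\gamma_N\neq0$.

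In~\cite{BGH} the equation $\{\cH_N,\cI_N\}=0$ is reduced to differential relations between consecutive polynomials \eqref{Q}. These are checked with binomial identities, separately for each parity of the indices, and one of the four cases is written out.

In~\cite[Section 2]{GGK} one splits $F(x)=A(x^2)+xB(x^2)$ and considers the conserved rational function
\begin{equation}\label{ggk}
\frac{p_2^2}{\bp^2}\bigl(\cH_N-A(-\cC^2)\bigr)-\frac{p_1p_2}{\bp^2}\,\cC\,B(-\cC^2).
\end{equation}
Its regularity follows from the identity $\cD^2=\bq^2\bp^2-\cC^2$ and a rearrangement which produces a difference quotient of $A$, a difference quotient of $B$, and one further cancellation of $\bp^2$. A second derivation~\cite[Section 3]{GGK}, in polar coordinates, treats even and odd monomials $F$ separately and already uses divisibility by a complex variable, namely $p_\phi-\ii rp_r$. The agreement with \eqref{I} is checked there for the Zernike system and for a cubic monomial.

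\section{Superintegrability from a factorization}\label{s3}

Let $q_\pm=q_1\pm\ii q_2$ and $p_\pm=p_1\pm\ii p_2$, and introduce the polynomials
\begin{equation}\label{Lambda}
G(x,y)=\frac{F(x)-F(y)}{x-y},\qquad \Lambda=p_++G(\cD,\ii\cC)\,q_+ .
\end{equation}

\begin{proposition}\label{fact}
The angular momentum $\cC$ and the polynomial $\Lambda p_2$ are constants of the motion of $\cH_N$.
\end{proposition}

\begin{proof}
Since $\bp^2=p_+p_-$ and $\cD-\ii\cC=q_+p_-$, we have
\begin{equation}\label{key}
\cH_N-F(\ii\cC)=\Lambda\,p_- .
\end{equation}
By rotational invariance $\cC$ is conserved, and hence so is $\Lambda p_-$. Hamilton's equations $\dot p_k=-F'(\cD)\,p_k$ show that $p_2/p_-$ is conserved as well. The product of these two quantities is $\Lambda p_2$. Thus the polynomial $\{\cH_N,\Lambda p_2\}$ vanishes for $\bp\ne0$, and therefore everywhere.
\end{proof}

This is the whole construction of the additional integral. What remains is to read off its coefficients and to evaluate one Jacobian.

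\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Conservation of $\cI_N$.} The bracket $\{\cH_N,\cI_N\}$ is a polynomial in the $\gamma_n$, so we may assume that they are real. By Proposition~\ref{fact} it is then enough to show that
\begin{equation}\label{closed}
\cI_N=\im(\Lambda p_2).
\end{equation}
From \eqref{key},
$$
\Lambda p_2=p_+p_2+\sum_{n=1}^N\gamma_n\cK_n,\qquad \cK_n=\frac{p_2}{p_-}\bigl(\cD^n-(\ii\cC)^n\bigr),
$$
and $\im(p_+p_2)=p_2^2$. Each $\cK_n$ is a homogeneous polynomial of degree $n$ in the momenta, so we may put $(p_1,p_2)=(t,1)$, with $t^j$ standing for $p_2^{n-j}p_1^j$. The binomial and geometric series give
$$
\cK_n=\frac{(q_2+q_1t)^n-\ii^n(q_1-q_2t)^n}{t-\ii}
=\sum_{m=0}^n\bigl(u_m-\ii^{\,n-2m}v_m\bigr)t^m\cdot\sum_{l\ge0}\ii^{\,1-l}t^l .
$$
The first expression shows that $\cK_n$ has degree at most $n-1$ in $t$, and that the coefficient of $t^{n-1}$ is $q_1^n-(-\ii q_2)^n$, which is real for even $n$. Hence $\im\cK_n$ has degree at most $\varphi(n)$. By the second expression, the coefficient of $t^j$ in $\im\cK_n$ is
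\begin{equation}\label{unif}
\re\sum_{m=0}^j\bigl(\ii^{\,m-j}u_m-\ii^{\,n-m-j}v_m\bigr).
\end{equation}
This is \eqref{Q} written in one line, because only even powers of $\ii$ contribute. Indeed, put $k=\lfloor m/2\rfloor$ and $s=(-1)^{\lfloor j/2\rfloor+k}$. Then $u_m$ occurs when $m\equiv j\pmod 2$, with sign $s$, and $v_m$ occurs when $m\equiv n-j\pmod 2$, with sign $s\,(-1)^{\frac n2+1-\delta}$. Here $\delta=\frac{m+j}2-k-\lfloor j/2\rfloor$ equals $0,1,\frac12,\frac12$ in the four lines of \eqref{Q}, respectively. This proves \eqref{closed}.

\smallskip
\emph{Independence.} Let the $\gamma_n$ be arbitrary. At $\bq=0$ we have $\cH_N=p_1^2+p_2^2$, $\cI_N=p_2^2$ and $\cC=0$, so that
$$
\det\frac{\partial(\cH_N,\cI_N,\cC)}{\partial(p_1,p_2,q_1)}\bigg|_{\bq=0}
=\det\begin{pmatrix}2p_1&2p_2&*\\0&2p_2&*\\0&0&p_2\end{pmatrix}=4p_1p_2^2 .
$$
The Jacobian is therefore a nonzero polynomial, and the three functions are independent on a dense open set.
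\end{proof}

For real $\gamma_n$, substituting $F(\ii\cC)=A(-\cC^2)+\ii\,\cC B(-\cC^2)$ and $1/p_-=p_+/\bp^2$ into \eqref{key} turns $\im(\Lambda p_2)$ into \eqref{ggk}. So the integrals of~\cite{BGH} and~\cite{GGK} coincide for all $N$. The splitting of $F$, the choice of the three terms in \eqref{ggk} and the four cases in \eqref{Q} all come from taking the imaginary part of the single quotient $\bigl(\cH_N-F(\ii\cC)\bigr)p_2/p_-$. None of them is needed in Proposition~\ref{fact}.

The functions $p_k$ and $\Lambda$ are rescaled by the flow at opposite rates. Multiplying such functions to obtain an integral is a familiar device of the factorization method~\cite{IH,KN}. The particular factorization \eqref{key} is what makes it available here.

\section{Example and byproducts}\label{s4}

\subsection{The cubic case and the relation among the integrals}

For $N=3$ we have $G(\cD,\ii\cC)=\gamma_1+\gamma_2(\cD+\ii\cC)+\gamma_3(\cD^2+\ii\cD\cC-\cC^2)$, and \eqref{closed} gives
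\begin{align*}
\cI_3&=p_2^2+\gamma_1q_2p_2+\gamma_2(q_2\cD+q_1\cC)p_2+\gamma_3\bigl(q_2(\cD^2-\cC^2)+q_1\cD\cC\bigr)p_2\\
&=p_2^2+\gamma_1q_2p_2+\gamma_2\,\bq^2p_2^2+\gamma_3\bigl(q_2^3p_2^3+(q_1^3+3q_1q_2^2)p_2^2p_1-q_2^3p_2p_1^2\bigr),
\end{align*}
as in~\cite[Table 2]{BGH}.

For any $N$, let $\cI_N'$ be the integral obtained from $\cI_N$ by exchanging the indices $1$ and $2$. For real $\gamma_n$ this exchange sends $\Lambda$ to $\ii\bar\Lambda$, so that $\cI_N'=\re(\Lambda p_1)$. The real part of \eqref{key} then reads
$$
\cH_N=\cI_N+\cI_N'+\sum_{k=1}^{\lfloor N/2\rfloor}(-1)^k\gamma_{2k}\,\cC^{2k},
$$
and this extends to complex $\gamma_n$ by linearity. It is the relation of~\cite[Proposition 2]{BGH}.

\subsection{The quantum system}

Let $\hat q_k=q_k$ and $\hat p_k=-\ii\hbar\,\partial/\partial q_k$, and set
$$
\hat\cD=\hat q_1\hat p_1+\hat q_2\hat p_2,\qquad \hat\cC=\hat q_1\hat p_2-\hat q_2\hat p_1,\qquad \hat\cH_N=\hat\bp^2+F(\hat\cD).
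$$
The operator $\hat\cC$ commutes with $\hat\cD$ and $\hat\cH_N$. Finding a further integral was left in~\cite{BGH} as the main open problem, because of the ordering of the operators. It was solved for $N\le5$ in~\cite{quantum} (see also~\cite{review}), and we are not aware of a solution for general $N$. The proof of Proposition~\ref{fact} provides one.

\begin{proposition}\label{quant}
Let $\hat\Lambda_\pm=\hat p_\pm+G(\hat\cD,\pm\ii\hat\cC)\,\hat q_\pm$. For every $N$ and all $\gamma_n\in\mathbb C$, the operator
$$
\hat\cI_N=\frac1{2\ii}\bigl(\hat\Lambda_+-\hat\Lambda_-\bigr)\hat p_2
$$
commutes with $\hat\cH_N$. Moreover, $\hat\cH_N$, $\hat\cI_N$ and $\hat\cC$ are algebraically independent, in the sense that the monomials $\hat\cH_N^a\hat\cI_N^b\hat\cC^c$ are linearly independent.
\end{proposition}

\begin{proof}
Since $\hat\cD\mp\ii\hat\cC=\hat q_\pm\hat p_\mp$, we again have $\hat\cH_N-F(\pm\ii\hat\cC)=\hat\Lambda_\pm\hat p_\mp$, and this operator commutes with $\hat\cH_N$. From $\hat p_k\hat\cD=(\hat\cD-\ii\hbar)\hat p_k$ we get
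$$
\hat p_k\hat\cH_N=\hat\cH_N^\sharp\,\hat p_k,\qquad \hat\cH_N^\sharp=\hat\bp^2+F(\hat\cD-\ii\hbar).
$$
Hence $\hat\cH_N\hat\Lambda_\pm\hat p_\mp=\hat\Lambda_\pm\hat\cH_N^\sharp\hat p_\mp$. Differential operators with polynomial coefficients have no zero divisors, so $\hat\cH_N\hat\Lambda_\pm=\hat\Lambda_\pm\hat\cH_N^\sharp$. Multiplying on the right by $\hat p_2$ shows that $\hat\Lambda_\pm\hat p_2$ commutes with $\hat\cH_N$.

For the independence, grade the operators by giving weight $1$ to $\hat p_k$ and weight $-1$ to $\hat q_k$. Then $\hat\cC$, $\hat\cH_N-\hat\bp^2$ and $\hat\cI_N-\hat p_2^2$ have weight $0$. The part of highest weight of a nontrivial relation would be a nontrivial linear relation among the operators $(\hat\bp^2)^a\hat p_2^{2b}\hat\cC^c$. Its terms of highest differential order would give a polynomial relation among the symbols $\bp^2$, $p_2^2$ and $\cC$. These are independent by Theorem~\ref{main} with all $\gamma_n=0$.
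\end{proof}

\section{Conclusions and outlook}\label{s5}

The identity $\cH_N-F(\ii\cC)=\Lambda p_-$ yields the additional integral of the generalized Zernike system, its explicit coefficients, the relation among the constants of the motion and the quantum integral. Theorem~\ref{main} passes to the sphere and the hyperbolic plane through the canonical transformations given in~\cite{BGH}. Proposition~\ref{fact} also holds for any entire function $F$, with $G$ and $\Lambda$ entire instead of polynomial.

We have not discussed the quantum spectrum, which is derived algebraically for low $N$ in~\cite{quantum}. The operators $\hat\Lambda_\pm\hat p_\pm$ are natural ladder operators with which to extend that derivation to arbitrary $N$.

\end{document}
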